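\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
{\theoremstyle{definition}\newtheorem{remark}[proposition]{Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vphi}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\operatorname{Diff}^1(M)}
\newcommand{\Homeo}{\operatorname{Homeo}(M)}
\newcommand{\actson}{\curvearrowright}

\begin{document}

\begin{center}
{\LARGE\bf Anosov diffeomorphisms with prescribed\\[0.5ex] Krieger type and associated flow}
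\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We show that every ergodic flow is the associated flow of a $C^1$ Anosov diffeomorphism, taken with respect to the volume. In particular, all tori of dimension at least two carry weakly mixing Anosov diffeomorphisms of type II$_\infty$, of type III$_0$ and of type III$_\lambda$. Such examples exist $C^1$-close to any volume preserving Anosov diffeomorphism. They come from a general theorem on the topological conjugates of an ergodic volume preserving diffeomorphism. The previously known examples were of type II$_1$ or III$_1$, and only type II$_1$ is possible when the derivative is H\"older continuous.
\end{abstract}

\section{Introduction}

A diffeomorphism of a closed manifold preserves the measure class of the volume. When it is ergodic, it therefore has a Krieger type and an associated flow, and by \cite{Kri76} these classify it up to orbit equivalence. Which types and which flows occur in smooth dynamics is a classical question, see \cite[Section 7]{DS08}. On the circle, Katznelson \cite{Kat79} realized every product odometer up to orbit equivalence.

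Anosov diffeomorphisms are much more constrained. Call a transformation \emph{conservative} if it has no wandering set of positive measure. Answering a question of Sinai, Gurevich and Oseledets \cite{GO73} proved that a conservative $C^2$ Anosov diffeomorphism preserves a probability measure equivalent to the volume. Their proof applies whenever the derivative is H\"older continuous, so that type II$_1$ is then the only possibility. Kosloff \cite{Kos14} discovered that this fails in class $C^1$, by constructing an Anosov diffeomorphism of $\T^2$ of type III$_1$. In \cite{Kos18}, he obtained examples of stable type III$_1$ on $\T^d$ for all $d \geq 2$ except $d = 3$. These examples are smooth models of inhomogeneous Markov measures. Avraham-Re'em \cite{Avr20} then showed that, under the Doeblin condition, a conservative nonsingular Markov shift on a mixing subshift of finite type is always of type II$_1$ or III$_1$. As far as we know, it has remained open whether an Anosov diffeomorphism can have any other type.

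Bernoulli shifts went through a similar history. On a two point base space, type II$_\infty$ does not occur \cite{BKV19}. Berendschot and Vaes \cite{BV20} nevertheless obtained all types, by using an infinite base space and densities that are not uniformly bounded. We carry their mechanism over to diffeomorphisms and settle the problem above.

\begin{letterthm}\label{thmA}
Let $d \geq 2$. Each of II$_1$, II$_\infty$ and III$_\lambda$, $\lambda \in [0,1]$, is the stable type of a $C^1$ Anosov diffeomorphism of $\T^d$ that is weakly mixing for the Lebesgue measure.
\end{letterthm}

Type III$_0$ comprises a continuum of orbit equivalence classes, one for each properly ergodic flow. For Bernoulli shifts, the flow must be infinitely divisible \cite{BV21}. For Anosov diffeomorphisms, there turns out to be no restriction at all.

\begin{letterthm}\label{thmB}
Let $f$ be a $C^1$ Anosov diffeomorphism of a closed connected manifold that preserves a smooth volume form, and let $\R \actson Z$ be any ergodic flow. Every $C^1$-neighborhood of $f$ contains an Anosov diffeomorphism that is weakly mixing for the volume, is not of type II$_1$, and has $\R \actson Z$ as its stable associated flow.

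Consequently, every ergodic nonsingular transformation of a nonatomic standard probability space is orbit equivalent to a $C^1$ Anosov diffeomorphism of $\T^2$. Also, every injective factor with separable predual that is not of type I is isomorphic to $L^\infty(\T^2) \rtimes_g \Z$ for such a diffeomorphism $g$.
\end{letterthm}

We deduce both theorems from the following result, in which hyperbolicity plays no role.

\begin{letterthm}\label{thmC}
Let $M$ be a closed connected manifold of positive dimension, and let $m$ be a probability measure on $M$ with a continuous, strictly positive density. Let $f$ be a $C^1$ diffeomorphism that preserves $m$ and is ergodic. Let $\R \actson Z$ be any ergodic flow.

Every $C^1$-neighborhood of $f$ contains a diffeomorphism $g$, topologically conjugate to $f$, that is ergodic for $m$, is not of type II$_1$, and has associated flow $\R \actson Z$. If $f$ is weakly mixing, we can take $g$ weakly mixing with stable associated flow $\R \actson Z$.
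\end{letterthm}

We close the introduction with an outline of the proof and of its sources. In the examples of type II$_\infty$ and III$_0$ in \cite[Section 5]{BV20}, the marginals are constant on the layers of a sequence of F{\o}lner sets, and their densities take extreme values on rare sets. The Kakutani criterion only detects the boundaries of the F{\o}lner sets, while the type is governed by these extreme values. Here, Rokhlin towers replace the F{\o}lner sets and the $C^1$ norm replaces the Kakutani criterion. In Proposition \ref{prop.concentrate}, we conjugate $f$ by a diffeomorphism whose Jacobian is essentially constant along the columns of a tower, and is close to a prescribed large value on a rare set that receives almost all of the mass. This alters $f$ only near the two ends of the tower, and only slightly in the $C^1$ norm.

We repeat this infinitely often, following the approximation by conjugation scheme of \cite{AK70}. Perturbations along towers were used in \cite{AB06} to destroy invariant densities, and perturbations that are undone further along the orbit appear in \cite{BCW09}. We have to prescribe the Jacobian, with no information on the derivative cocycle. We do so by letting the Jacobian perform a martingale with small steps, stopped at the required value. Each step has its own pair of levels of the tower, and oscillates in a direction that is adapted to these two levels.

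To compute the associated flow of the limit, we follow the plan of \cite{BKV19,BV20}. Weighted ergodic averages show that the invariant functions of the Maharam extension do not depend on any finite set of coordinates, which reduces the flow to a tail boundary (Lemma \ref{lem.reduce-to-tail}). Our random walk on $\R$ has increments that depend on two consecutive coordinates, and this is why every flow can be reached.

\section{Preliminaries}

All measure spaces are standard and all functions are real valued.

\subsection{Nonsingular transformations and their associated flow}

Let $T$ be an invertible nonsingular transformation of $(X,\mu)$. Write $r(i,x)$ for the density of the measure $A \mapsto \mu(T^i A)$ with respect to $\mu$. The \emph{Maharam extension} of $T$ is the transformation $(x,t) \mapsto (Tx, t + \log r(1,x))$ of $X \times \R$. Translation in $t$ defines an action of $\R$ on its algebra of bounded invariant functions. This is the \emph{associated flow}, and it is ergodic if and only if $T$ is ergodic.

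Assume that $T$ is ergodic and $\mu$ is nonatomic, so that $T$ is conservative. If the associated flow is the translation action $\R \actson \R$, then $T$ has an equivalent $\sigma$-finite invariant measure. It is of type II$_1$ if this measure is finite and of type II$_\infty$ otherwise. The flow $\R \actson \R/(\log \lambda)\Z$, the trivial flow and the properly ergodic flows correspond to the types III$_\lambda$, III$_1$ and III$_0$. We use the following theorem of Krieger \cite{Kri76}, which includes Dye's theorem \cite{Dye59}. Every ergodic flow is the associated flow of such a transformation, and two such transformations are orbit equivalent if and only if they have the same type and conjugate flows.

We call $T$ \emph{weakly mixing} if $T \times S$ is ergodic for every ergodic probability measure preserving (pmp) transformation $S$. If all these products have the same type, or the same associated flow, we speak of the \emph{stable} type or the \emph{stable} associated flow of $T$.

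\subsection{Ergodic flows as tail boundaries}

Let $Y_k$, $k \geq 1$, be finite sets and let $w_k : Y_k \times Y_{k+1} \to \R$ be functions. Equip $Y = \prod_k Y_k$ with the product $\kappa$ of the uniform probability measures. We view $w_k$ as a function on $Y$ and put $\sigma_j = w_1 + \cdots + w_j$, with $\sigma_0 = 0$. On the tail equivalence relation of $Y$, we have the cocycle
\begin{equation}\label{eq.cocycle}
c(y',y) = \sum_{k=1}^\infty \bigl(w_k(y') - w_k(y)\bigr) \; .
\end{equation}
If $y$ and $y'$ agree in all coordinates $k > j$, then $c(y',y) = \sigma_j(y') - \sigma_j(y)$. Denote by $A$ the algebra of functions in $L^\infty(Y \times \R)$ that are invariant under the relation $(y,t) \sim (y',t+c(y',y))$. Thus, $K \in A$ if and only if for every $j$, the function $K(y,t+\sigma_j(y))$ is essentially independent of $y_1,\ldots,y_j$. We call the translation action $\R \actson A$ the \emph{tail boundary flow} of $(w_k)$. The same construction, applied to any real cocycle on a countable nonsingular equivalence relation, gives the \emph{Mackey range} of that cocycle.

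The next result is a variant of known realization theorems \cite{AEG94,GS94}. We derive it from Krieger's theorem.

\begin{proposition}\label{prop.tail-model}
Every ergodic flow is the tail boundary flow of a sequence of functions $w_k : Y_k \times Y_{k+1} \to [1,+\infty)$.
\end{proposition}
\begin{proof}
Take an ergodic transformation $T_0$ of a nonatomic space $X_0$ with the given associated flow, and a transformation $T_1$ of $X_1$ of type III$_1$. The Maharam extension of the product action $\Z^2 \actson X_0 \times X_1$ is essentially free and preserves an infinite measure. It is ergodic, because the Maharam extension of $T_1$ is ergodic. On its orbit equivalence relation, consider the logarithm of the Radon-Nikodym cocycle of $T_0$. A function on $X_0 \times X_1 \times \R \times \R$ that is invariant under the corresponding skew product does not depend on the two middle variables, again because $T_1$ is of type III$_1$. So the Mackey range of this cocycle is the associated flow of $T_0$.

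Restricting to a set of finite positive measure does not change the Mackey range. By \cite{CFW81,Dye59}, the restricted relation is isomorphic to the tail equivalence relation on $\{0,1\}^\N$ with the uniform product measure. We have thus found a cocycle $c_0$ on that relation whose Mackey range is the given flow.

Let $p_n$ be the map that replaces the first $n$ coordinates by $0$, and put $b_n(x) = c_0(x,p_n x)$. If $x$ and $x'$ agree beyond $n$, then $c_0(x',x) = b_n(x') - b_n(x)$. For $n < n'$, the function $b_{n'}(x) - b_n(x) = c_0(p_n x,p_{n'} x)$ only depends on the coordinates beyond $n$. Start with $n_0 = 0$ and $n_1 = 1$. Inductively choose $n_{k+1} > n_k$ and a function $w_k$ of the coordinates in $(n_{k-1},n_{k+1}]$ such that
$$v_k := b_{n_k} - b_{n_{k-1}} - w_k$$
satisfies $|v_k| \leq 2^{-k}$ outside a set of measure $2^{-k}$. Then $v = \sum_k v_k$ converges a.e. With $Y_k = \{0,1\}^{(n_{k-1},n_k]}$, we get $c_0(x',x) = c(x',x) + v(x') - v(x)$. So $c$ and $c_0$ have the same Mackey range. Finally, adding a constant to each $w_k$ does not change $c$.
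\end{proof}

\subsection{Jacobians, weak convergence and weighted averages}\label{sec.notation}

Until the end of Section \ref{sec.limit}, we fix $M$, $m$ and $f$ as in Theorem \ref{thmC}. Since $m$ is nonatomic and ergodic, a.e.\ point is aperiodic.

We embed $M$ in a Euclidean space. For $\delta > 0$, let $\cV(\delta)$ be the set of $\Phi \in \Diff$ such that
$$|\Phi(x) - x| \leq \delta \quad\text{and}\quad |D\Phi(v) - v| \leq \delta |v| \quad\text{for all $x \in M$ and $v \in T_x M$.}$$
These sets form a neighborhood basis of $\id$ in the topological group $\Diff$. A diffeomorphism is \emph{supported in} an open set $V$ if it is the identity outside a compact subset of $V$. We need two properties of the sets $\cV(\delta)$.
\begin{itemize}
\item A finite product of elements of $\cV(\delta)$ that are supported in pairwise disjoint sets belongs to $\cV(\delta)$.
\item If $\Phi_k \in \cV(\delta_k)$ and $s = \sum_k \delta_k$ is small enough, then $\Phi_k \cdots \Phi_1$ converges in $\Diff$ to an element of $\cV(e^s - 1)$.
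\end{itemize}
The first is clear. The second follows from the inequality $|D(\Phi_k S)(v) - DS(v)| \leq \delta_k |DS(v)|$ and the fact that the diffeomorphisms form an open subset of $C^1(M,M)$.

We equip $\Homeo$ with the complete metric given by the uniform distance of the maps and of their inverses. For $H \in \Homeo$, put $m_H(A) = m(H(A))$. The map $H \mapsto m_H$ is continuous for the weak topology on measures. When $H \in \Diff$, we have $dm_H = J_H \, dm$, where the Jacobian $J_H$ is continuous and strictly positive. Note that $J_{Hh} = (J_H \circ h) \, J_h$ and $J_f = 1$.

A bounded Borel function on $M$, or a Borel map from $M$ to a finite set, is called \emph{regular} if it is continuous at $m$-a.e.\ point. If $G$ is a regular function, then $\mu \mapsto \mu(G) = \int G \, d\mu$ is weakly continuous at every probability measure that is absolutely continuous w.r.t.\ $m$.

We treat the two parts of Theorem \ref{thmC} together. If $f$ is weakly mixing, let $\cC$ be the set of all sequences $z : \Z \to [-1,1]$, and call every ergodic pmp transformation \emph{admissible}. Otherwise, let $\cC$ consist of the constant sequences with values in $[-1,1]$, and call only the one point system admissible. For a probability measure $\mu$ on $M$ and $N \geq 1$, define the seminorm
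$$\|G\|_{N,\mu} = \sup_{z \in \cC} \, \Bigl\| \frac{1}{2N+1} \sum_{|i| \leq N} z_i \; G \circ f^i \Bigr\|_{L^2(\mu)} \; .$$
For every bounded Borel function $G$, we have
\begin{equation}\label{eq.mixing}
\lim_{N \to +\infty} \|G - m(G)\|_{N,m} = 0 \; .
\end{equation}
For constant sequences, this is the mean ergodic theorem. In the weakly mixing case, it follows by expanding the square, because the absolute values of the correlations tend to zero in Ces\`aro mean.

\begin{lemma}\label{lem.labels}
Let $\mu$ be a probability measure with a bounded density w.r.t.\ $m$. Let $\cP$ be a finite Borel partition of $M$, let $Y_0$ be a finite set and let $\gamma > 0$. There is a regular map $\pi : M \to Y_0$ such that $m(\pi \circ f \neq \pi) < \gamma$ and
$$\bigl|\mu(P \cap \pi^{-1}(y)) - |Y_0|^{-1} \mu(P)\bigr| < \gamma \quad\text{for all $P \in \cP$ and $y \in Y_0$.}$$
\end{lemma}
\begin{proof}
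Take a Rokhlin tower with base $B$ and height $n$ whose complement has measure less than $1/n$. By Lyapunov's convexity theorem, we can partition $B$ into sets $B_y$, $y \in Y_0$, that have equal mass for each of the finitely many nonatomic measures $E \mapsto \mu(P \cap \bigcup_{0 \leq i < n} f^i E)$. Put $\pi = y$ on the tower over $B_y$, and let $\pi$ be constant on the remainder. For large $n$, both inequalities hold. They still hold after changing $\pi$ on a set of small enough measure, and such a change can make $\pi$ regular.
\end{proof}

\section{Concentrating the volume along Rokhlin towers}

The following proposition is the only geometric ingredient of the paper. It is essential that its constants $\gamma$ and $C$ do not depend on $H$ or $w$.

\begin{proposition}\label{prop.concentrate}
For all $W \geq 0$ and $\delta \in (0,1/2]$, there are constants $\gamma(W,\delta) > 0$ and $C(W,\delta) > 0$ with the following property. Let $H \in \Diff$, let $N \geq 1$ and let $\cF$ be a finite set of bounded Borel functions. Let $w : M \to [0,W]$ be a regular function with finitely many values such that $m(w \circ f \neq w) \leq \gamma(W,\delta)$.

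Then every neighborhood of $H$ in $\Homeo$ contains an $H' \in \Diff$ such that, writing $u = \log(J_{H'}/J_H)$, the following holds.
\begin{enumerate}
\item $H' f H'^{-1} = \Phi \, (H f H^{-1}) \, \Psi^{-1}$ for some $\Phi,\Psi \in \cV(\delta)$.
\item $e^u \leq 3 e^W$ and $|u \circ f - u| \leq 5 \delta$ everywhere.
\item $\int_{\{|u - w| \geq 2\delta\}} e^u \, dm \leq \delta$.
\item $\|(e^u - 1) G\|_{N,m} \leq C(W,\delta) \, N^{-1/2} \, \|G\|_\infty$ for all $G \in \cF$.
\end{enumerate}
\end{proposition}

We first construct one step of the martingale. It has to be small in two different metrics, and we achieve this by diagonalizing them simultaneously.

\begin{lemma}\label{lem.one-step}
Let $\psi,S_0,S_1 \in \Diff$, let $V \subset M$ be open and let $\delta \in (0,1/2]$. There exist $\vphi \in \Diff$, supported in $V$ and arbitrarily close to $\id$ in $\Homeo$, such that $S_a \vphi S_a^{-1} \in \cV(\delta)$ for $a = 0,1$, such that $|J_\vphi - 1| \leq \delta$, and such that
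\begin{equation}\label{eq.gain}
\int_M J_{\psi\vphi}^2 \, dm \geq \int_M J_\psi^2 \, dm + \frac{\delta^2}{100} \int_V J_\psi^2 \, dm \; .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $V \neq \emptyset$. Let $x \in V$. Choose a basis of $T_x M$ that is orthogonal for both Euclidean norms $v \mapsto |DS_a(v)|$, and a smooth chart $t = (t_1,\ldots,t_d)$ having this basis as its coordinate vectors $\partial_1,\ldots,\partial_d$ at $x$. On a neighborhood of $x$, we then have
\begin{equation}\label{eq.two-metrics}
|dt_1(v)| \; |DS_a(\partial_1)| \leq 2 \, |DS_a(v)| \quad\text{for all tangent vectors $v$ and $a = 0,1$,}
\end{equation}
because at $x$ this holds without the factor $2$.

Up to a set of small measure, $V$ is a finite disjoint union of open sets $O$, each lying in a chart where \eqref{eq.two-metrics} holds. We can thus choose these sets and a smooth function $\chi : M \to [0,1]$, compactly supported in their union, such that $\int \chi^2 J_\psi^2 \, dm \geq \frac{1}{2} \int_V J_\psi^2 \, dm$. On each $O$, define
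$$\vphi_j(t) = \Bigl(t_1 + \frac{\delta}{4j} \, \chi(t) \sin(j t_1) \, , \, t_2 \, , \ldots , \, t_d\Bigr) \; ,$$
and put $\vphi_j = \id$ elsewhere. For large $j$, the first coordinate is strictly increasing in $t_1$, so that $\vphi_j$ is a diffeomorphism supported in $V$. Also, $\vphi_j \to \id$ uniformly.

Write $\theta_j = (\delta/4) \chi \cos(j t_1)$. Since $DS_a$ and the density of $m$ are continuous, we have, uniformly as $j \to +\infty$,
$$J_{\vphi_j} = 1 + \theta_j + o(1) \quad\text{and}\quad D(S_a \vphi_j)(v) = DS_a(v) + \theta_j \, dt_1(v) \, DS_a(\partial_1) + o(|v|) \; .$$
By \eqref{eq.two-metrics}, the middle term has norm at most $(\delta/2) |DS_a(v)|$. So for large $j$, we get $S_a \vphi_j S_a^{-1} \in \cV(\delta)$ and $|J_{\vphi_j} - 1| \leq \delta$. Finally, $J_{\psi\vphi_j} = J_\psi \, (1+\theta_j) + o(1)$. By the Riemann-Lebesgue lemma,
$$\lim_{j \to +\infty} \int_M J_{\psi\vphi_j}^2 \, dm = \int_M J_\psi^2 \, dm + \frac{\delta^2}{32} \int_M \chi^2 J_\psi^2 \, dm \; .$$
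Hence \eqref{eq.gain} holds for all large $j$.
\end{proof}

We next run the martingale in a single tower.

\begin{lemma}\label{lem.one-tower}
Let $0 \leq w \leq W$ be real numbers and $\delta \in (0,1/2]$. Let $L$ and $n$ be integers with $L \geq 3200 \, e^W \delta^{-4}$ and $n \geq 2L$. Let $H \in \Diff$. Let $U$ be a nonempty open set such that $U,fU,\ldots,f^{n-1}U$ are disjoint, and denote their union by $\widehat{U}$.

There exist $h \in \Diff$, supported in $\widehat{U}$ and arbitrarily close to $\id$ in $\Homeo$, such that the following holds.
\begin{enumerate}
\item $(Hh) f (Hh)^{-1} = \Phi \, (H f H^{-1}) \, \Psi^{-1}$, where $\Phi,\Psi \in \cV(\delta)$ are supported in $H(\widehat{U})$.
\item $J_h \leq 2 e^W$. Moreover, $|\log J_h| \leq 2\delta$ on $U \cup f^{n-1} U$, and $|\log J_h \circ f - \log J_h| \leq 2\delta$ on $f^i U$ for $0 \leq i < n-1$.
\item The integral of $J_h$ over $\widehat{U} \cap \{|\log J_h - w| \leq \delta\}$ is at least $(1-\delta/4)(n-2L) \, m(U)$.
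\end{enumerate}
\end{lemma}
\begin{proof}
For $0 \leq l \leq L$, we define diffeomorphisms $\psi_l$ supported in $U$, and $h_l$ supported in $\widehat{U}$ and preserving each level $f^i U$. Start with $\psi_0 = h_0 = \id$. Given $\psi_l$ and $h_l$, put
$$V_l = \{x \in U \mid J_{\psi_l}(x) < e^w\} \; .$$
If $l < L$, apply Lemma \ref{lem.one-step} to $\psi_l$ and $V_l$, with $S_0 = H h_l f^l$ and $S_1 = H h_l f^{n-1-l}$. Take the resulting $\vphi_l$ so close to $\id$ that $|\log J_{\psi_l \vphi_l} - \log J_{\psi_l}| \leq 2\delta$. Define
$$\psi_{l+1} = \psi_l \vphi_l \quad\text{and}\quad h_{l+1} = h_l \theta_l \quad\text{where}\quad \theta_l = \prod_{i=l}^{n-1-l} f^i \vphi_l f^{-i} \; .$$
The factors of $\theta_l$ have disjoint supports and thus commute. Put $h = h_L$. By taking all $\vphi_l$ close to $\id$, we can make $h$ as close to $\id$ as we like.

1.\ Conjugation by $f$ sends each factor of $\theta_l$ to the next one. Therefore,
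$$\theta_l f \theta_l^{-1} = (f^l \vphi_l f^{-l}) \; f \; (f^{n-1-l} \vphi_l f^{-(n-1-l)})^{-1} \; .$$
Conjugating this identity by $H h_l$, we find that
$$(H h_{l+1}) f (H h_{l+1})^{-1} = \Phi_l \; (H h_l) f (H h_l)^{-1} \; \Psi_l^{-1} \; ,$$
where $\Phi_l = S_0 \vphi_l S_0^{-1}$ and $\Psi_l = S_1 \vphi_l S_1^{-1}$ belong to $\cV(\delta)$. The $\Phi_l$ are supported in the disjoint sets $H(f^l U)$, and the $\Psi_l$ in the disjoint sets $H(f^{n-1-l} U)$. So $\Phi = \Phi_{L-1} \cdots \Phi_0$ and $\Psi = \Psi_{L-1} \cdots \Psi_0$ belong to $\cV(\delta)$.

2.\ Outside $V_l$, we have $J_{\psi_{l+1}} = J_{\psi_l}$. If $x \in V_l$, then $\vphi_l(x) \in V_l$, so that $J_{\psi_{l+1}}(x) \leq (1+\delta) e^w$. By induction,
\begin{equation}\label{eq.stopped}
V_{l+1} \subset V_l \quad\text{and}\quad J_{\psi_l} \leq (1+\delta) e^w \; .
\end{equation}
On $f^i U$, we have $h = f^i \psi_{\ell(i)} f^{-i}$, where $\ell(i) = \min\{i+1,n-i,L\}$. Because $f$ preserves $m$, this gives
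\begin{equation}\label{eq.jacobian-on-level}
J_h(f^i x) = J_{\psi_{\ell(i)}}(x) \quad\text{for all $x \in U$ and $0 \leq i < n$.}
\end{equation}
Point 2 follows, since $\ell(0) = \ell(n-1) = 1$ and $|\ell(i+1) - \ell(i)| \leq 1$.

3.\ We have $\int_U J_{\psi_L} \, dm = m(U)$, so that $\int_U J_{\psi_L}^2 \, dm \leq 2 e^W m(U)$. Summing \eqref{eq.gain} over $l$, we get
$$\sum_{l=0}^{L-1} \int_{V_l} J_{\psi_l}^2 \, dm \leq 200 \, e^W \delta^{-2} \, m(U) \; .$$
Since $\vphi_l(V_l) = V_l \supset V_{l+1}$, the sets $\psi_l(V_l)$ decrease. By the Cauchy-Schwarz inequality, for every $l < L$,
$$m(\psi_L(V_L))^2 \leq \Bigl(\int_{V_l} J_{\psi_l} \, dm\Bigr)^2 \leq m(U) \int_{V_l} J_{\psi_l}^2 \, dm \; .$$
Averaging over $l$ and using the bound on $L$, we conclude that $m(\psi_L(V_L)) \leq (\delta/4) \, m(U)$. So the integral of $J_{\psi_L}$ over $U \setminus V_L$ is at least $(1-\delta/4) \, m(U)$. On that set, $w \leq \log J_{\psi_L} \leq w + \delta$ by \eqref{eq.stopped}. Since $\ell(i) = L$ for at least $n-2L$ values of $i$, point 3 follows from \eqref{eq.jacobian-on-level}.
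\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.concentrate}]
Fix integers $L \geq 3200 \, e^W \delta^{-4}$ and $n \geq 8L/\delta$. Put $\gamma(W,\delta) = \delta/(20n)$ and $C(W,\delta) = 3 e^W n^{1/2}$.

We first find finitely many nonempty open sets $U_1,\ldots,U_q$ with the following properties.
\begin{itemize}
\item The sets $f^i U_s$, $0 \leq i < n$, $1 \leq s \leq q$, are disjoint and their union has measure at least $1-\delta/4$.
\item The function $w$ is constant on each tower $\widehat{U}_s = \bigcup_{0 \leq i < n} f^i U_s$.
\item We have $U_s \cap f^i U_s = \emptyset$ whenever $0 < i \leq 2N+n$.
\end{itemize}
To do so, take the base $B$ of a Rokhlin tower of height $n$ with $n \, m(B) > 1 - \delta/20$. Remove the points $x \in B$ for which $w$ is not constant on $\{x,\ldots,f^{n-1}x\}$. They form a set of measure at most $\gamma(W,\delta)$. Also remove the null set of points whose orbit is periodic or contains a discontinuity of $w$. Every remaining point has a neighborhood with the last two properties. By inner regularity, the remaining set contains finitely many disjoint compact sets, each lying in such a neighborhood, whose total measure exceeds $(1-\delta/4)/n$. We let the $U_s$ be small enough open neighborhoods of these compact sets.

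Apply Lemma \ref{lem.one-tower} successively to the towers $\widehat{U}_1,\ldots,\widehat{U}_q$. In the $s$'th application, we use the value of $w$ on $\widehat{U}_s$ and the diffeomorphism $H h_1 \cdots h_{s-1}$, and we call the result $h_s$. Put $h = h_1 \cdots h_q$ and $H' = Hh$. Point 1 holds because the towers are disjoint. We have
$$u = \log J_h + \log \frac{J_H \circ h}{J_H} \; ,$$
and the last term is uniformly as small as we like when the $h_s$ are close to $\id$. It thus suffices to prove points 2, 3 and 4 for $\log J_h$, with better constants.

We have $J_h \leq 2e^W$. If $x$ belongs to a level of a tower other than the top level, then $|\log J_h(fx) - \log J_h(x)| \leq 2\delta$. For any other $x$, the point $fx$ lies in a bottom level or outside the towers, so that both logarithms are bounded by $2\delta$. This proves point 2. The integral of $J_h$ over $\{|\log J_h - w| \leq \delta\}$ is at least $(1-\delta/4)^3 \geq 1 - 3\delta/4$. Since $\int J_h \, dm = 1$, point 3 follows.

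For point 4, write $J_h - 1 = \sum_s j_s$, where $j_s = J_{h_s} - 1$ vanishes outside $\widehat{U}_s$. Fix $G \in \cF$ and $z \in \cC$, and put $\xi_s = \sum_{|i| \leq N} z_i \, (G j_s) \circ f^i$. By the third property of $U_s$, an orbit segment of length $2N+1$ meets $\widehat{U}_s$ in at most $n$ points. So the Cauchy-Schwarz inequality gives
$$\sum_s \|\xi_s\|_{L^2(m)}^2 \leq n (2N+1) \sum_s \|G j_s\|_{L^2(m)}^2 \leq 4 e^{2W} n (2N+1) \, \|G\|_\infty^2 \; .$$
For $s < s'$, the scalar product of $\xi_s$ and $\xi_{s'}$ is bounded in absolute value by
\begin{equation}\label{eq.cross-terms}
\sum_{|i|,|i'| \leq N} \Bigl| \int_M j_{s'} \; G \; \bigl((G j_s) \circ f^{i-i'}\bigr) \, dm \Bigr| \; .
\end{equation}
When $h_{s'} \to \id$, the functions $j_{s'}$ stay uniformly bounded and the measures $m_{h_{s'}}$ converge weakly to $m$. Hence $j_{s'} \to 0$ weak$^*$ in $L^\infty(m)$. Since $h_{s'}$ is chosen after $h_s$, we can make all the sums \eqref{eq.cross-terms} arbitrarily small. Thus, up to an arbitrarily small error,
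$$\|(J_h - 1) G\|_{N,m} \leq 2 e^W \Bigl(\frac{n}{2N+1}\Bigr)^{1/2} \|G\|_\infty \; ,$$
which proves point 4.
\end{proof}

\section{Ergodicity and associated flow of the limit}\label{sec.limit}

In this section, we prove Theorem \ref{thmC}. By Proposition \ref{prop.tail-model}, we may assume that $\R \actson Z$ is the tail boundary flow of functions $w_k : Y_k \times Y_{k+1} \to [1,+\infty)$. Define
$$W_k = \max w_k \;\; , \quad R_k = \prod_{l=1}^k 3 e^{W_l} \;\; , \quad q_k = |Y_1| \cdots |Y_k| \quad\text{and}\quad \tau_k = 2^{-k} q_k^{-2} \; ,$$
with $R_0 = 1$. Fix a sequence $(G_p)_{p \geq 0}$ in the unit ball of $C(M)$ with dense linear span and with $G_0 = 1$.

\subsection{The construction}

We inductively choose diffeomorphisms $H_k$, regular maps $\pi_k : M \to Y_k$, integers $N_k$, numbers $\delta_k > 0$ and closed balls $\cB_k \subset \Homeo$ centered at $H_k$. Once these are chosen, we write
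$$\rho_k = J_{H_k} \;\; , \quad \nu_k = m_{H_k} \;\; , \quad u_k = \log(\rho_k/\rho_{k-1}) \;\; , \quad \gamma_k = \gamma(W_k,\delta_k) \;\; , \quad C_k = C(W_k,\delta_k) \; .$$
For $0 \leq j \leq k$, let $\cP_{j,k}$ be the partition of $M$ generated by $\pi_{j+1},\ldots,\pi_k$. Let $\cF_k$ be the finite set of regular functions $1_P \, G_p$ with $p \leq k$ and $P \in \cP_{j,k}$ for some $j \leq k$.

We will arrange that $\rho_k \leq R_k$ and that for every $H \in \cB_k$, the measure $\mu = m_H$ satisfies the following conditions.
\begin{itemize}
\item[(a$_k$)] $1/2 < q_{k+1} \, \mu(\pi_1 = y_1,\ldots,\pi_{k+1} = y_{k+1}) < 2$ for all $y \in Y$.
\item[(b$_k$)] $\mu\bigl(|u_k - w_k(\pi_k,\pi_{k+1})| \geq 2\delta_k\bigr) < 2^{-k}$.
\item[(c$_k$)] $\mu\bigl(\pi_{k+1} \circ f^i \neq \pi_{k+1} \text{ for some } |i| \leq N_k\bigr) < \tau_k / R_k$.
\item[(d$_k$)] $\|G \rho_k - \mu(G)\|_{N_k,\mu} < \tau_k$ for all $G \in \cF_k$.
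\end{itemize}
If one of these conditions holds for a measure that is absolutely continuous w.r.t.\ $m$, then it holds on a weak neighborhood of that measure. For (a$_k$), (c$_k$) and (d$_k$), this is because the quantities involved are continuous functions of finitely many integrals of regular functions. For (b$_k$), it follows from the portmanteau theorem, since the set in question differs from its closure by an $m$-null set.

To start, fix a small $\delta_1 \in (0,1/2)$. Put $H_0 = \id$ and $N_0 = 0$, and let $\cB_0$ be any ball around $\id$. By Lemma \ref{lem.labels}, choose $\pi_1$ such that $m$ satisfies (a$_0$) and $m(\pi_1 \circ f \neq \pi_1) < \gamma_1/2$.

Let $k \geq 1$. Assume that $H_{k-1}$, $\cB_{k-1}$, $N_{k-1}$, $\delta_k$ and $\pi_1,\ldots,\pi_k$ are given, that $\nu_{k-1}$ satisfies (a$_{k-1}$), and that
$$\rho_{k-1} \leq R_{k-1} \;\; , \quad R_{k-1} \delta_k < 2^{-k} \;\; , \quad m(\pi_k \circ f \neq \pi_k) < \gamma_k/2 \; .$$
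We make five choices, in the following order.
\begin{enumerate}
\item By \eqref{eq.mixing}, choose $N_k > N_{k-1}$ such that for all $G \in \cF_k$,
\begin{equation}\label{eq.choice-N}
R_k^{1/2} \Bigl( \|G \rho_{k-1} - \nu_{k-1}(G)\|_{N_k,m} + C_k R_{k-1} N_k^{-1/2} \Bigr) < \tau_k/2 \; .
\end{equation}
\item Put $\delta_{k+1} = \min\{\delta_k/2 \, , \, \tau_k/(10 R_k N_k)\}$. Then $R_k \delta_{k+1} < 2^{-k-1}$, and $\gamma_{k+1}$ is now determined.
\item By Lemma \ref{lem.labels}, choose $\pi_{k+1}$ such that $\nu_{k-1}$ satisfies (a$_k$) and
\begin{equation}\label{eq.choice-pi}
m(\pi_{k+1} \circ f \neq \pi_{k+1}) < \min\Bigl\{ \frac{\gamma_k}{2} \, , \, \frac{\gamma_{k+1}}{2} \, , \, \frac{\tau_k}{2 N_k R_k^2} \Bigr\} \; .
\end{equation}
\item Apply Proposition \ref{prop.concentrate} with the parameters $W_k$, $\delta_k$, $N_k$ to the diffeomorphism $H_{k-1}$, the function $w = w_k(\pi_k,\pi_{k+1})$ and the family $\{G \rho_{k-1} \mid G \in \cF_k\}$. Take the resulting $H_k$ in the interior of $\cB_{k-1}$, and so close to $H_{k-1}$ that $\nu_k$ satisfies (a$_k$) and $|\nu_k(G) - \nu_{k-1}(G)| < \tau_k/2$ for all $G \in \cF_k$.

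By point 2 of the proposition, $\rho_k \leq R_k$. By point 3 and the bound $R_{k-1} \delta_k < 2^{-k}$, the measure $\nu_k$ satisfies (b$_k$). It satisfies (c$_k$) because of \eqref{eq.choice-pi} and $\nu_k \leq R_k \, m$. To check (d$_k$), write
$$G \rho_k - \nu_k(G) = (e^{u_k} - 1) G \rho_{k-1} + \bigl(G \rho_{k-1} - \nu_{k-1}(G)\bigr) + \bigl(\nu_{k-1}(G) - \nu_k(G)\bigr) \; ,$$
and use point 4, \eqref{eq.choice-N} and the inequality $\|\cdot\|_{N_k,\nu_k} \leq R_k^{1/2} \, \|\cdot\|_{N_k,m}$.
\item Choose a closed ball $\cB_k \subset \cB_{k-1}$ around $H_k$, of positive radius at most $2^{-k}$, such that $m_H$ satisfies (a$_k$)--(d$_k$) for all $H \in \cB_k$.
\end{enumerate}

The sequence $H_k$ converges to a homeomorphism $H$ that belongs to every $\cB_k$. So the measure $\nu = m_H$ satisfies (a$_k$)--(d$_k$) for all $k \geq 1$.

By point 1 of Proposition \ref{prop.concentrate},
$$H_k f H_k^{-1} = (\Phi_k \cdots \Phi_1) \; f \; (\Psi_k \cdots \Psi_1)^{-1} \quad\text{with}\quad \Phi_l,\Psi_l \in \cV(\delta_l) \; .$$
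Since $\sum_l \delta_l \leq 2\delta_1$, this sequence converges in $\Diff$. Its limit is $g = H f H^{-1}$, and $g$ lies in any prescribed $C^1$-neighborhood of $f$ if $\delta_1$ is small enough.

The map $H$ is an isomorphism from $(M,\nu,f)$ to $(M,m,g)$. From now on, we study $f$ with respect to $\nu$. It is nonsingular, with Radon-Nikodym cocycle $r(i,x) = J_{g^i}(Hx)$. The Jacobian of $H_k f^i H_k^{-1}$ at $H_k x$ equals $\rho_k(f^i x)/\rho_k(x)$. Passing to the limit, we get
\begin{equation}\label{eq.RN}
\log r(i,x) = \sum_{l=1}^\infty \bigl(u_l(f^i x) - u_l(x)\bigr) \; .
\end{equation}
The $l$'th term is bounded by $5 |i| \delta_l$. Therefore,
\begin{equation}\label{eq.RN-approx}
\Bigl| \log r(i,x) - \log \frac{\rho_k(f^i x)}{\rho_k(x)} \Bigr| \leq 10 N_k \delta_{k+1} \leq \frac{\tau_k}{R_k} \quad\text{for all $x \in M$ and $|i| \leq N_k$.}
\end{equation}

Write $\pi = (\pi_k)_k : M \to Y$. By the conditions (a$_k$),
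\begin{equation}\label{eq.law}
\tfrac{1}{2} \, \kappa \leq \pi_* \nu \leq 2 \, \kappa \; .
\end{equation}
Let $E_k$ be the set of $x \in M$ such that $\pi_l(f^i x) = \pi_l(x)$ for all $l > k$ and all $|i| \leq N_k$. Summing the conditions (c$_l$) over $l \geq k$, we find that
\begin{equation}\label{eq.frozen}
\nu(M \setminus E_k) \leq 2 \tau_k / R_k \; .
\end{equation}
In particular, for $\nu$-a.e.\ $x$, the points $\pi(f^i x)$, $i \in \Z$, are all tail equivalent.

By the conditions (b$_k$) and the Borel-Cantelli lemma, the series $v = \sum_k (u_k - w_k \circ \pi)$ converges $\nu$-a.e. With $c$ as in \eqref{eq.cocycle}, formula \eqref{eq.RN} becomes
\begin{equation}\label{eq.cohomologous}
\log r(i,x) = c\bigl(\pi(f^i x),\pi(x)\bigr) + v(f^i x) - v(x) \quad\text{for $\nu$-a.e.\ $x$.}
\end{equation}

\subsection{Reduction to the tail boundary}

By \eqref{eq.law} and \eqref{eq.cohomologous}, every function on the tail boundary gives an invariant function of the Maharam extension. The next lemma will show that there are no others.

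\begin{lemma}\label{lem.reduce-to-tail}
Let $S$ be an admissible transformation of $(\Omega,\eta)$ and let $j \geq 0$. Let $F \in L^\infty(M \times \Omega,\nu \times \eta)$. Assume that for every $i \in \Z$, the equality $F(f^i x,S^i \omega) = F(x,\omega)$ holds for a.e.\ $(x,\omega)$ satisfying $\pi_l(f^i x) = \pi_l(x)$ for all $l > j$.

Then $F$ is a.e.\ equal to a function of $(\pi_l(x))_{l > j}$.
\end{lemma}
\begin{proof}
We may assume that $|F| \leq 1$. Fix $G = G_p$ and a measurable function $\xi : \Omega \to [-1,1]$. Integrals over $M \times \Omega$ are taken w.r.t.\ $\nu \times \eta$. Let $k > \max\{j,p\}$ and $P \in \cP_{j,k}$. For $|i| \leq N_k$, put
\begin{align*}
I_i &= \int F(x,\omega) \; 1_P(x) \; (1_P G \rho_k)(f^i x) \; \xi(S^i \omega) \; , \\
I'_i &= \int F(x,\omega) \; (1_P G)(x) \; (1_P \rho_k)(f^{-i} x) \; \xi(\omega) \; .
\end{align*}
A change of variables gives
$$I'_i = \int F(f^i x,S^i \omega) \; 1_P(x) \; (1_P G)(f^i x) \; \rho_k(x) \, r(i,x) \; \xi(S^i \omega) \; .$$
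By \eqref{eq.RN-approx} and because $\rho_k \leq R_k$, the functions $\rho_k(x) \, r(i,x)$ and $\rho_k(f^i x)$ differ by at most $2\tau_k$. When $x \in E_k$ and both $x$ and $f^i x$ belong to $P$, all the $\pi_l$ with $l > j$ agree at $x$ and $f^i x$. So $F(f^i x,S^i \omega) = F(x,\omega)$ a.e.\ on that set. Using \eqref{eq.frozen}, we conclude that
$$|I_i - I'_i| \leq 2\tau_k + 2 R_k \, \nu(M \setminus E_k) \leq 6 \tau_k \; .$$

We now average over $|i| \leq N_k$. Denote by $\xi_k$ the average of the functions $\xi \circ S^i$. For every $\omega$, the sequence $z_i = \xi(S^i \omega)$ belongs to $\cC$. So by (d$_k$) applied to $1_P G$, the average of the $I_i$ lies within $\tau_k$ of $\nu(1_P G) \int F \, 1_P \, \xi_k$. By (d$_k$) applied to $1_P$ with $z_i = 1$, the average of the $I'_i$ lies within $\tau_k$ of $\nu(P) \int F \, 1_P \, G \, \xi$. Hence,
$$\Bigl| \nu(P) \int F \, 1_P \, G \, \xi \; - \; \nu(1_P G) \int F \, 1_P \, \xi_k \Bigr| \leq 8 \tau_k \; .$$
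The partition $\cP_{j,k}$ has at most $q_k$ elements, and by \eqref{eq.law} each has measure at least $1/(2q_k)$. Dividing by $\nu(P)$ and summing over $P$, we obtain
$$\Bigl| \int F \, G \, \xi \; - \; \int F \; \mathbb{E}_\nu(G \mid \cP_{j,k}) \; \xi_k \Bigr| \leq 16 \, q_k^2 \, \tau_k = 16 \cdot 2^{-k} \; .$$
Let $k \to +\infty$. By the martingale convergence theorem and the mean ergodic theorem for $S$,
$$\int F \, G \, \xi = \eta(\xi) \int F \; \mathbb{E}_\nu\bigl(G \mid (\pi_l)_{l > j}\bigr) \; .$$
The functions $G_p \otimes \xi$ span a dense subspace of $L^2(\nu \times \eta)$. So $F$ equals its conditional expectation onto the functions of $(\pi_l(x))_{l > j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $S$ be an admissible transformation of $(\Omega,\eta)$. We compute the associated flow of $f \times S$ on $(M \times \Omega,\nu \times \eta)$. By \eqref{eq.cohomologous}, the change of variables $t \mapsto t - v(x)$ identifies the invariant functions of its Maharam extension with the algebra $A'$ of all $F \in L^\infty(M \times \Omega \times \R)$ satisfying
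$$F\bigl(f^i x,S^i \omega,t + c(\pi(f^i x),\pi(x))\bigr) = F(x,\omega,t) \quad\text{a.e., for all $i \in \Z$.}$$
This identification commutes with the translations of $\R$. By \eqref{eq.law}, the formula $F(x,\omega,t) = K(\pi(x),t)$ defines an $\R$-equivariant embedding of the tail boundary algebra $A$ into $A'$.

To see that this embedding is onto, take $F \in A'$ and $j \geq 0$. For a.e.\ $t$, the function
$$(x,\omega) \mapsto F\bigl(x,\omega,t + \sigma_j(\pi(x))\bigr)$$
satisfies the hypothesis of Lemma \ref{lem.reduce-to-tail}. The case $j = 0$ gives $F(x,\omega,t) = K(\pi(x),t)$ for some $K \in L^\infty(Y \times \R)$. For general $j$, the lemma and \eqref{eq.law} say that $K(y,t+\sigma_j(y))$ is essentially independent of $y_1,\ldots,y_j$. So $K \in A$.

The associated flow of $f \times S$ is therefore $\R \actson Z$. Since this flow is ergodic, $f \times S$ is ergodic.

It remains to exclude type II$_1$. Put
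$$s_k(x) = \frac{1}{2N_k+1} \sum_{|i| \leq N_k} r(i,x) \; .$$
By (d$_k$) applied to the constant function $1$, the average of $\rho_k \circ f^i$ over $|i| \leq N_k$ tends to $1$ in $L^2(\nu)$. Since the series $v$ converges and $w_l \geq 1$, we have $\rho_k \to +\infty$ $\nu$-a.e. So \eqref{eq.RN-approx} implies that $s_k \to 0$ in measure.

Suppose that $f$ preserves a probability measure with density $\beta > 0$ w.r.t.\ $\nu$. Then $r(i,x) = \beta(x)/\beta(f^i x)$, and Birkhoff's theorem applied to $1/\beta$ gives $s_k \to \beta$ a.e. This is a contradiction. So $(M,\nu,f)$ is not of type II$_1$. Transporting all of this by $H$ to $(M,m,g)$ proves the theorem.
\end{proof}

\section{Anosov diffeomorphisms of arbitrary Krieger type}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\mathcal{O}$ be an open $C^1$-neighborhood of $f$. Since the Anosov property is $C^1$-open, we may assume that $\mathcal{O}$ consists of Anosov diffeomorphisms. By \cite{Avi10}, every volume preserving $C^1$ diffeomorphism is a $C^1$-limit of volume preserving $C^\infty$ diffeomorphisms. So $\mathcal{O}$ contains a volume preserving $C^\infty$ Anosov diffeomorphism $f_1$. By \cite{Ano67}, such a diffeomorphism of a connected manifold is mixing. Theorem \ref{thmC}, applied to $f_1$ and $\mathcal{O}$, gives the first statement.

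Take for $f$ a hyperbolic automorphism of $\T^2$. It is itself of type II$_1$. The first statement, applied to the translation flow $\R \actson \R$, gives type II$_\infty$. Applied to the other ergodic flows, it gives type III with any associated flow. By Krieger's theorem, this exhausts the orbit equivalence classes. Finally, by \cite{Con76,Haa87,Kri76}, every injective factor with separable predual that is not of type I is the crossed product of an ergodic nonsingular transformation of a nonatomic space. Orbit equivalent transformations have isomorphic crossed products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For every $d \geq 2$, the torus $\T^d$ has a hyperbolic automorphism $f$, and $f$ is of stable type II$_1$. Apply Theorem \ref{thmB} to $f$. The trivial flow gives stable type III$_1$. The flow $\R \actson \R/(\log\lambda)\Z$ gives stable type III$_\lambda$ for $0 < \lambda < 1$, and any properly ergodic flow gives stable type III$_0$.

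For the flow $\R \actson \R$, we obtain a diffeomorphism $g$ that is not of type II$_1$ and such that $g \times S$ is of type II for every ergodic pmp transformation $S$. An equivalent invariant probability measure for $g \times S$ would project to one for $g$. So $g$ is of stable type II$_\infty$.
\end{proof}

\begin{remark}
The construction gives no explicit modulus of continuity for $Dg$. By the theorem of Gurevich and Oseledets recalled in the introduction, the derivative of the diffeomorphisms in Theorem \ref{thmB} cannot be H\"older continuous. We do not know for which weaker moduli of continuity Theorem \ref{thmB} remains true.
\end{remark}

\end{document}
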